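\documentclass[11pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2cm]{geometry}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[prop]{Definition}
\newtheorem{rem}[prop]{Remark}
\numberwithin{equation}{section}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}
\newcommand{\R}{\mathbb R}
\newcommand{\D}{\mathrm D}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ep}{\epsilon}

\title{\bf Robust heterodimensional dynamics in one-parameter unfoldings of homoclinic tangencies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent{\bf Abstract.}
We prove that one parameter suffices for the birth of robust heterodimensional dynamics from a homoclinic tangency. Let a $C^\infty$ diffeomorphism or flow have a generic quadratic tangency to a periodic orbit with center-stable multipliers $\lambda e^{\pm i\omega}$ and center-unstable multipliers of modulus larger than $1/\lambda$. Consider any one-parameter family which splits the tangency and in which $\omega$ takes each rational multiple of $\pi$ only finitely many times. We show that the family has parameter intervals, accumulating on the tangency, where two blenders of different indices form $C^1$-robust heterodimensional dynamics and a $C^1$-robust homoclinic tangency is present. If instead $\omega$ is a constant rational multiple of $\pi$, then generically no such dynamics appear near the tangency. For real-analytic families these two cases are exhaustive.

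\tableofcontents

\section{Introduction}
The Newhouse theorem has a weak form and a strong form. The weak one says that a system with a homoclinic tangency can be approximated by systems with robust tangencies. The strong one says that robust tangencies occupy parameter intervals in a one-parameter family that splits a quadratic tangency \cite{Ne79}; see \cite{GTS93,PV94,Ro95} for higher dimensions. It is the strong form that applies to a given equation with a given control parameter, where one is not free to choose the perturbation.

For the other basic mechanism of robust non-hyperbolicity, the heterodimensional cycles, the general bifurcation theorems use at least two parameters. Li and Turaev \cite{LT} proved that a cycle of coindex one gives rise to robust heterodimensional dynamics in generic two-parameter families, and that this can fail with one parameter. Li, Li, Shinohara and Turaev \cite{LLST} obtained such dynamics in generic two-parameter unfoldings of homoclinic tangencies. In this paper we remove the second parameter from the latter result, and identify the obstruction to doing so.

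\subsection{Number of parameters and robust heterodimensional cycles}
By a {\em system} we mean a $C^\infty$ diffeomorphism in dimension at least three or a $C^\infty$ flow in dimension at least four. A {\em basic set} is a compact, transitive, locally maximal hyperbolic set. Its {\em index} is the dimension of its unstable bundle.

\begin{defi}[Robust heterodimensional dynamics]
Two basic sets $\Lambda_1,\Lambda_2$ of different indices are involved in {\em heterodimensional dynamics} if $W^u(\Lambda_1)$ meets $W^s(\Lambda_2)$ and $W^u(\Lambda_2)$ meets $W^s(\Lambda_1)$. The dynamics are {\em $C^1$-robust} if the same holds for the continuations of the two sets for all $C^1$-close systems. They lie {\em in $U$} if the two sets and a connecting orbit in each direction do.
\end{defi}

Let a periodic orbit $L$ have a generic homoclinic tangency. As explained in \cite{GST08,LLST}, heterodimensional cycles can be born near the tangency only if its effective dimension is larger than one. This means that, possibly after reversing time, the stable multipliers nearest to the unit circle form a non-real pair $\lambda e^{\pm i\omega}$ and $\lambda|\gamma|\geq1$, where $|\gamma|$ is the smallest modulus of an unstable multiplier.

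\begin{thm}\label{thm:intro}
Let a smooth one-parameter family of systems $f_\mu$ split, with non-zero velocity at $\mu=0$, a generic homoclinic tangency to a periodic orbit $L$ as above, with $\lambda|\gamma|>1$. Suppose that $\omega'(0)\neq0$, or that the family is real-analytic and $\omega(\mu)$ is not a constant rational multiple of $\pi$. Then there are open intervals of $\mu$, accumulating on $0$, for which $f_\mu$ has $C^1$-robust heterodimensional dynamics involving the continuation of $L$.
\end{thm}

Here ``generic'' refers to the usual conditions C1--C4 of Section~\ref{sec:gc}. Theorem~\ref{thm:intro} is a special case of Theorem~\ref{thm:main} below. Theorem~\ref{thm:locked} shows that the excluded case is a true exception.

The closest earlier result is \cite[Theorem 3]{LLST}, where the splitting parameter and $\omega$ vary independently. It also requires a fifth genericity condition and, when the center-unstable multipliers are non-real, the rational independence of $\pi$ and the two arguments. We need neither. A Baire argument based on \cite{LLST} gives the conclusion of Theorem~\ref{thm:intro} for a residual set of one-parameter families, but it does not decide the question for any prescribed family. Our hypotheses are explicit and hold on an open and dense set of unfoldings. On the other hand, \cite{LLST} covers $C^3$ systems, and our proof uses many more derivatives.

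Among related works, Barrientos, D\'iaz and P\'erez \cite{BDP} obtained robust cycles from a tangency which is connected to a blender. Tomizawa \cite{To} studied the borderline case $\lambda|\gamma|=1$ by means of three-parameter families. We do not treat that case, nor cycles of coindex two. For recent results on what arbitrary small perturbations produce near such tangencies, see Mints and Turaev \cite{MT}.

\subsection{Blenders and $C^1$-robust homoclinic tangencies}
Blenders were introduced by Bonatti and D\'iaz \cite{BD96}, and they are the source of robustness in \cite{BD08,LT,LLST}. We use the following operational definition. A basic set $\Lambda$ is a {\em cs-blender} if there is a $C^1$-open set of discs, of dimension one less than that of the stable bundle of $\Lambda$, each of which meets the unstable set of the continuation of $\Lambda$ for all $C^1$-close systems. A {\em cu-blender} is a cs-blender for the time-reversed system.

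Blenders also produce $C^1$-robust tangencies \cite{BD12,Li}. In \cite{LLST} these are obtained by further perturbations, and a remark there leaves open whether they occur within the unfolding itself. They do, already with one parameter.

\begin{cor}\label{cor:tan}
The intervals in Theorem~\ref{thm:intro} can be chosen such that the continuation of $L$ belongs to a basic set with a $C^1$-robust homoclinic tangency.
\end{cor}

The paper is organized as follows. Section~\ref{sec:setup} contains the precise statements and a plan of the proof. In Section~\ref{sec:return} we study the first-return maps, and in Section~\ref{sec:sn} the passage of orbits through a saddle-node that has just disappeared. A heterodimensional cycle is created in Section~\ref{sec:cycle}, and the blenders are found in Section~\ref{sec:blenders}. Section~\ref{sec:locked} deals with the case of constant rational $\omega/\pi$.

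\section{Heterodimensional dynamics in one-parameter unfolding families}\label{sec:setup}
\subsection{General setup}
Let $L$ be a hyperbolic periodic orbit, $O\in L$, and let $T_0$ be the return map to a small neighborhood of $O$. For flows, all neighborhoods are taken in a cross-section and all maps are Poincar\'e maps. Denote by $d^s$ and $d^u$ the numbers of stable and unstable multipliers. The {\em central} multipliers are those nearest to the unit circle from either side. We assume that the center-stable ones form a simple pair $\lambda e^{\pm i\omega}$ with $0<\omega<\pi$. The center-unstable ones are either one simple real multiplier $\gamma$ (the {\em saddle-focus} case) or a simple non-real pair of modulus $\gamma$ (the {\em bi-focus} case). Throughout the paper,
\[
\lambda|\gamma|>1 .
\]
Let $\Gamma$ be an orbit of homoclinic tangency to $L$, and let $U$ denote a small neighborhood of $L\cup\Gamma$. We use the same letters for hyperbolic sets and for their continuations.

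\subsection{Locked and unlocked unfoldings}
An {\em unfolding} is a $C^\infty$ one-parameter family along which the splitting parameter $\mu$ of $\Gamma$, defined in Section~\ref{sec:gc}, has non-zero derivative. We take $\mu$ as the parameter and let it vary in a compact neighborhood of $0$.

\begin{defi}
An unfolding is {\em unlocked} if, for every rational $\varrho$, the equation $\omega(\mu)=\pi\varrho$ has finitely many solutions. It is {\em locked} if $\omega(\mu)\equiv\pi\varrho$ for some rational $\varrho$.
\end{defi}

An unfolding is unlocked near $\mu=0$ if $\omega'(0)\ne0$, and also if $\omega/\pi$ is an irrational constant. A real-analytic unfolding is either locked or unlocked.

\begin{thm}\label{thm:main}
Let $\Gamma$ satisfy conditions C1--C4, and let $f_\mu$ be an unlocked unfolding. For every neighborhood $U$ of $L\cup\Gamma$ there are open intervals of $\mu$, accumulating on $0$, for which $f_\mu$ has in $U$ a cs-blender $\Lambda_{cs}$ of index $d^u$, homoclinically related to $L$, and a cu-blender $\Lambda_{cu}$ of index $d^u+1$. Moreover,
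\begin{enumerate}
\item $\Lambda_{cu}$ is involved in $C^1$-robust heterodimensional dynamics in $U$ both with $L$ and with $\Lambda_{cs}$;
\item $W^s(L)$ and $W^u(\Lambda_{cs})$ have a tangency, for $f_\mu$ and for all $C^1$-close systems.
\end{enumerate}
\end{thm}

Theorem~\ref{thm:intro} follows at once. So does Corollary~\ref{cor:tan}, because the homoclinically related sets $L$ and $\Lambda_{cs}$ lie in a common basic set.

\begin{thm}\label{thm:locked}
Let $\Gamma$ satisfy conditions C1--C4 and G, and let $f_\mu$ be a locked unfolding. There is a neighborhood $U$ of $L\cup\Gamma$ with the following property for all small $\mu$. If $\Lambda\subset U$ is a basic set of index larger than $d^u$, then no orbit of $W^s(\Lambda)\setminus\Lambda$ is contained in $U$. In particular, the conclusion of Theorem~\ref{thm:main} fails, and for $d^s+d^u=3$ there are no heterodimensional dynamics in $U$ at all.
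\end{thm}

Let us outline the proof of Theorem~\ref{thm:main}. A point $Q$ of index $d^u+1$ born near the tangency exists only in a narrow window of parameter values. While $\mu$ crosses the window, $W^s(Q)$ moves very little, and yet it has to hit $W^u(O)$. In \cite{LLST} this is arranged by tuning $\omega$. We replace the tuning by three steps.

First, the window contains a saddle-node. Right after it disappears, orbits spend a long time passing through its place. The strong directions are contracted and expanded without bound during the passage, while the center derivative stays bounded. In the limit we get exactly one-dimensional maps, with the phase of the passage as a new parameter. Such limits are classical, see \cite{NPT,La,DRV}, and they were used to obtain robust non-hyperbolicity in \cite{DR}.

Second, the limit system contains a family of nearly quadratic maps. Near the Chebyshev parameter, the pieces of $W^u(O)$ are almost dense in the invariant interval. The rotation near $O$ makes two copies of this interval overlap, and the overlap forces $W^s(Q)$ to cross $W^u(O)$ for a suitable $Q$.

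Third, the resulting cycle yields blenders. Here we follow the idea of \cite{LT}, but we cannot assume any rational independence that involves the multiplier of $Q$.

\subsection{Genericity conditions}\label{sec:gc}
We use the coordinates of \cite[Lemma 6]{GST08} near $O$. They are $(p,y)$, where $p=(x,p^{ss})\in\R^2\times\R^{d^s-2}$ and $y=(y^c,y^{uu})\in\R^{d^u}$, and $x,y^c$ correspond to the central multipliers. In these coordinates $W^s_{loc}=\{y=0\}$ and $W^u_{loc}=\{p=0\}$, and the strong-stable and strong-unstable leaves in them are $\{x=const\}$ and $\{y^c=const\}$. The extended unstable manifold is tangent to $\{p^{ss}=0\}$ along $W^u_{loc}$, and the extended stable manifold is tangent to $\{y^{uu}=0\}$ along $W^s_{loc}$. The central blocks of $\D T_0(O)$ are $\lambda R$ and $B$. Here $R=R_\omega$, where $R_\theta$ is the rotation by $\theta$, and $B$ is either the number $\gamma$ or $\gamma$ times a rotation.

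Take points $M^-=(0,q^-)$ and $M^+=(p^+,0)$ of $\Gamma$, with $p^+=(x^+,*)$. Orbits near $\Gamma$ define the global map $T_1$ from a neighborhood $\Pi^-$ of $M^-$ to a neighborhood $\Pi^+$ of $M^+$. The following conditions are the same as in \cite{GST08,LLST}.

\smallskip
\noindent{\bf C1.} $T_1(W^u_{loc})$ and $W^s_{loc}$ have exactly one common tangent direction at $M^+$.

\noindent{\bf C2.} Their tangency is quadratic.

\noindent{\bf C3.} $\D T_1\{dp^{ss}=0\}$ is transverse to $\{dx=0,\,dy=0\}$ at $M^+$, and $\D T_1^{-1}\{dy^{uu}=0\}$ is transverse to $\{dp=0,\,dy^c=0\}$ at $M^-$.

\noindent{\bf C4.} $x^+\neq0$ and $(q^-)^c\neq0$.
\smallskip

Write $T_1(\tilde p,q)=(p,y)$. By C1, we can take $\tilde p$, one component of $q$ and all but one of the components of $y$ as coordinates on the graph of $T_1$. By C2, the remaining component of $y$ has a non-degenerate critical point in the chosen component of $q$. The Morse lemma with parameters then presents the graph as
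\begin{equation}\label{eq:T1}
p=\mathsf p(w,\tilde p,y),\qquad q=\mathsf q(w,\tilde p,y),\qquad w^2=\mathsf m(\tilde p,y),
\end{equation}
with a small auxiliary variable $w\in\R$. The {\em splitting parameter} is $\mu=\mathsf m(0,0)$. For $\mu>0$ there are two transverse homoclinic orbits near $\Gamma$. At the tangency put
\[
\mathbf b=\partial_w\mathsf p=(\beta,*),\qquad \mathbf b'=\partial_w\mathsf q=(\beta',*),\qquad \ell=\partial_{\tilde x}\mathsf m,\qquad \ell'=\partial_{y^c}\mathsf m ,
\]
where $\beta,\beta'$ are the central components. Linearizing \eqref{eq:T1}, one sees that C3 implies that $\beta,\beta',\ell,\ell'$ are all non-zero.

The last condition is needed only in Theorem~\ref{thm:locked}. It is open and dense when $\omega/\pi$ is rational.

\smallskip
\noindent{\bf G.} The numbers $\ell R^k\beta$, $\ell R^kx^+$ and $\ell R^k(x^+-\lambda^jR^jx^+)$ are non-zero for all $k\geq0$ and $j\geq1$.

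\section{First-return maps}\label{sec:return}
Below, $c$ and $C$ denote positive constants, and $\asymp$ means that the ratio is bounded away from zero and infinity. Unless we say otherwise, closeness and convergence of maps are meant in $C^r$ with respect to the phase variables. We start with $r=18$. Lemma~\ref{lem:reduction} costs three derivatives and is applied three times, and Lemma~\ref{lem:lavaurs} costs two and is applied twice. So $r\geq5$ at all times, and we do not indicate its current value.

\subsection{Local and global maps}
By \cite[Lemma 7]{GST08}, we have $T_0^n(p,y)=(\tilde p,q)$ if and only if
\begin{equation}\label{eq:T0}
\tilde p=P_n(p,q)=(\lambda^nR^nx,0)+O(\hat\lambda^n),\qquad y=Q_n(p,q)=(B^{-n}q^c,0)+O(\hat\gamma^{-n}),
\end{equation}
where $\hat\lambda<\lambda$ and $\hat\gamma>|\gamma|$. The bounds on the remainders are uniform in $\mu$, and also hold for their derivatives in $(p,q)$ up to any order fixed in advance and for their first derivatives in $\mu$.

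An orbit in $U$ alternates between {\em passages} $T_0^{k_i}:(p_i,y_i)\mapsto(\tilde p_i,q_i)$ and {\em excursions} $T_1:(\tilde p_i,q_i)\mapsto(p_{i+1},y_{i+1})$. It is therefore a solution of
\begin{equation}\label{eq:string}
p_{i+1}=\mathsf p(w_i,\tilde p_i,y_{i+1}),\qquad q_i=\mathsf q(w_i,\tilde p_i,y_{i+1}),\qquad w_i^2=\mathsf m(\tilde p_i,y_{i+1}),
\end{equation}
where $\tilde p_i=P_{k_i}(p_i,q_i)$ and $y_i=Q_{k_i}(p_i,q_i)$. Given the $w_i$ and boundary data, the first two equations are solved by contraction. Only the scalar equations for the $w_i$ remain.

Condition C3 says that $L\cup\Gamma$ has a dominated splitting $\mathcal E^{ss}\oplus\mathcal E^{cu}$, where $\mathcal E^{ss}$ has dimension $d^s-2$ and is uniformly contracted, and a similar splitting for the reversed time. These splittings extend to all orbits in $U$ when $U$ and $\mu$ are small. We have $\mathcal E^{ss}=\{dx=0,dy=0\}$ on $W^s_{loc}$ and $\mathcal E^{cu}=\{dp^{ss}=0\}$ on $W^u_{loc}$. In particular, {\em every homoclinic orbit in $U$ satisfies C3}.

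Call $\omega$ {\em $\ep$-dense} if the sequence $n\omega$ meets every open arc of length $\ep$. It then visits some compact part of each such arc infinitely often. For a given $\ep$, this fails only for finitely many $\omega\in(0,\pi)$, all rational multiples of $\pi$. We use the hypothesis that the unfolding is unlocked only in the following form:
\begin{equation}\label{eq:dense}
\text{if $\mu_N\to\mu_*$ and $\mu_N\ne\mu_*$, then, for each $\ep>0$, $\omega(\mu_N)$ is $\ep$-dense for all large $N$.}
\end{equation}

\subsection{Accompanied tangencies}
As in \cite{LLST}, we first pass to a secondary tangency that has transverse homoclinic orbits on the appropriate side.

\begin{lem}\label{lem:acc}
Arbitrarily close to $\mu=0$ there are values at which $L$ has a tangency in $U$ that satisfies C1--C4, is split with non-zero velocity, and has the following properties.
\begin{itemize}
\item[\rm(A1)] There is a transverse homoclinic point $(0,q^*)\in\Pi^-$, with orbit in $U$, such that $\ell'B^{-j}(q^*)^c\geq c|\gamma|^{-j}$ for infinitely many $j$. Here $\ell'$ refers to the new tangency.
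\item[\rm(A2)] $\omega$ is $(\pi-\omega)/8$-dense.
\end{itemize}
\end{lem}

\begin{proof}
Since $0<\omega<\pi$, there are arbitrarily large $k$ with $\ell R^kx^+\leq-c$. Let $\mu\asymp\lambda^k$ be positive. Consider three excursions $i=0,1,2$, separated by passages of lengths $k$ and $2k$, with very small boundary data $\tilde p_0$ and $y_3$. The right-hand sides of the equations for $w_0^2$ and $w_2^2$ are $\mu+o(\lambda^k)$. We take $w_0>0$ and either sign of $w_2$. These right-hand sides depend on $w_1$ only through $y_1$ and $\tilde p_2$, whose derivatives are $o(\lambda^k)$. Hence $w_0$ and $w_2$ are of order $\lambda^{k/2}$ and are $C^2$-small functions of $w_1$.

One equation is left, $w_1^2=M(w_1,\tilde p_0,y_3,\mu)$, where $M$ is $C^2$-small in $w_1$. At $\tilde p_0=0$, $y_3=0$ we have
\[
M=\mu+\lambda^k\ell R^kx^++o(\lambda^k),\qquad \partial_\mu M=1+o(1).
\]
By the Morse lemma the composition has the form \eqref{eq:T1}, with splitting parameter $\max_{w_1}(M-w_1^2)$. This parameter vanishes, with non-zero derivative, at some positive $\mu_k\asymp\lambda^k$. So we have a tangency that satisfies C1 and C2. It satisfies C3 because it lies in $U$, and C4 because its end points are close to $M^\pm$. Property (A2) follows from \eqref{eq:dense}.

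Since $\mu_k>0$, there is a transverse homoclinic point $(0,q^*)$ close to $M^-$, and $(q^*)^c\ne0$. In the bi-focus case (A1) follows because $B$ rotates by an angle different from $0$ and $\pi$. In the saddle-focus case the new value of $\ell'$ is
\[
\partial M/\partial y_3^c=\ell'\gamma^{-2k}\beta'\,\frac{\ell'}{2w_2}\,(1+o(1)).
\]
We choose the sign of $w_2$ such that this has the sign of $(q^*)^c$, and take $j$ even.
\end{proof}

From now until the end of Section~\ref{sec:blenders} we replace $\Gamma$ by such a tangency, keep $U$, and assume (A1) and (A2) at $\mu=0$. By \eqref{eq:T0}, for large $j$ the manifold $W^s(O)$ contains a graph
\begin{equation}\label{eq:Sigma}
y=\Sigma_j(p)=(B^{-j}(q^*)^c,0)+o(|\gamma|^{-j})
\end{equation}
over a fixed neighborhood of $p^+$, namely the preimage by $T_0^j$ of a piece of $W^s(O)$ through $(0,q^*)$.

\subsection{Flat limits}\label{sec:flat}
A {\em box} is a chart $(\xi,z,\eta)\in\R^{d^s-1}\times\R\times\R^{d^u}$ in which $|\xi|,|\eta|\leq1$ and the center coordinate $z$ runs over an interval. Boxes may be shrunk slightly after a change of coordinates. We consider three kinds of maps obtained by following orbits in $U$, each described by a parametrization of its graph.
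\begin{itemize}
\item A {\em branch} takes $(\xi,z,\eta)$ to $(\bar\xi,\bar z,\bar\eta)$ and is written as $(\bar\xi,z,\eta)=T(\xi,\bar z,\bar\eta)$. It is {\em flat} if $T=(0,g(\bar z),0)$. Note that the {\em center map} $g$ acts backward in time, and that it may have critical points.
\item An {\em entrance} takes $(\tilde p,q)\in\Pi^-$, with $\tilde p$ small, to the box and is written as $(\xi,z,q)=E(\tilde p,\eta)$. It is {\em flat} if $E^\xi=0$ and $E$ does not depend on $\eta$. Setting $\tilde p=0$ gives a piece of $W^u(O)$ in the box, the {\em leaf} of the entrance.
\item An {\em exit} takes a part of the box to $(p,y)\in\Pi^+$, with $y$ small, and is written as $(z,\eta,p)=X(\xi,w,y)$, where $w\in\R$. It is {\em flat} if $X^\eta=0$ and $X$ does not depend on $\xi$. Setting $y=0$ gives a piece of $W^s(O)$ in the box, the {\em sheet} of the exit.
\end{itemize}
Flat objects are not graphs of diffeomorphisms and occur only as limits. An {\em ss-disc} is a graph $(z,\eta)=D(\xi)$ with a small Lipschitz constant, and a {\em uu-disc} is such a graph of $(\xi,z)$ over $\eta$.

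\begin{rem}\label{rem:flat}
When finitely many nearly flat objects are concatenated, the intermediate values of $\xi$ and $\eta$ are found by contraction. So the concatenation is close to the flat object obtained by composing the center maps, where an entrance may be continued only through regular points of center maps. For the same reason, a branch close to a flat one with center map $g$ pulls back an ss-disc located near $z$ to an ss-disc located near $g(z)$. A fixed point of $g$ with $|g'|<1$ gives a periodic point of index $d^u+1$, whose local stable manifold is an ss-disc.
\end{rem}

\subsection{Quadratic windows}
\begin{defi}[Windows]
A {\em $\delta$-window} is an interval of $\mu$ with a continuous function $a(\mu)$ mapping it onto $[-0.3,-0.2]$, together with a box, a branch, an entrance and an exit, all continuous in $\mu$, such that
\begin{itemize}
\item[(W1)] for $|\bar z|\leq200$ the branch is $\delta$-close to the flat one with center map $a-\bar z^2$;
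\item[(W2)] the leaf of the entrance is $\delta$-close in $C^1$ to $\{\xi=0,z=z^-\}$ for some $z^-\in[-110,-9]$;
\item[(W3)] $(X^z,X^\eta)(\xi,w,0)$ is $\delta$-close in $C^2$ to $(w,0)$ for $|w|\leq1$.
\end{itemize}
\end{defi}

Property (W1) is the usual rescaling to the quadratic map \cite{PT,GST08}. The other two properties connect it with $O$.

\begin{prop}\label{prop:window}
For every $\delta>0$ there are $\delta$-windows arbitrarily close to $\mu=0$.
\end{prop}

\begin{proof}
{\bf (1) Rescaling.} There are infinitely many $k$ such that
\begin{equation}\label{eq:k}
\ell R^kx^+\leq-c,\qquad |\ell R^k\beta|\geq c,\qquad |\ell'B^{-k}\beta'|\geq c|\gamma|^{-k}.
\end{equation}
Indeed, the angles $\theta$ for which $\ell R_\theta x^+$ and $\ell R_{\theta+\omega}x^+$ are both negative form an arc of length $\pi-\omega$, and at most two of its points are zeros of $\ell R_\theta\beta$ or $\ell R_{\theta+\omega}\beta$. By (A2), the first two inequalities hold for infinitely many pairs $k,k+1$. The third one holds for one member of each pair.

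Put $k_i=k$ in \eqref{eq:string}. Let $(p^k,q^k)$ be the stationary solution of the first two equations with $w_i=0$, and let $m=\mu+\lambda^k\ell R^kx^++o(\lambda^k)$ be the corresponding value of $\mathsf m$. Set
\[
\alpha=-\lambda^k\ell R^k\beta,\qquad a=m/\alpha^2,\qquad b=\ell'B^{-k}\beta'/\alpha .
\]
Then $|\alpha|\asymp\lambda^k$ and $|b|\asymp(\lambda|\gamma|)^{-k}\to0$. The function $a$ runs over $[-0.3,-0.2]$ on an interval where $\mu\asymp\lambda^k$ is positive. Substitute
\[
w=\alpha W,\qquad p=p^k+\alpha(z\mathbf b+\xi),\qquad q=q^k+\alpha\hat q,
\]
where $\xi$ lies in the hyperplane $\ell R^kx=0$, and write $\mathbf x_i=(\xi_i,z_i,\hat q_i)$. By \eqref{eq:T0}, equations \eqref{eq:string} become
\begin{gather}
(\xi_{i+1},z_{i+1},\hat q_i)=(0,W_i,\mathbf b'W_i)+O\big((|w_i|+\lambda^k)|W_i|+\lambda^k|\mathbf x_i|+|\gamma|^{-k}|\mathbf x_{i+1}|\big),\label{eq:res1}\\
W_i^2=a-z_i+\alpha^{-1}\ell'B^{-k}\hat q^{\,c}_{i+1}+o(|\mathbf x_i|)+o(|b||\mathbf x_{i+1}|).\label{eq:res2}
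\end{gather}
These estimates hold for all small $w_i$, and may be differentiated. Put $\eta=\kappa\hat q$, where $\kappa=\kappa_k$ will be chosen such that
\begin{equation}\label{eq:kappa}
\kappa\to0,\qquad \max(|\alpha|,|b|)/\kappa\to0 .
\end{equation}
For bounded $\xi_i,z_{i+1},\eta_{i+1}$, the equations give $\xi_{i+1}=o(1)$, $\eta_i=o(1)$ and $z_i=a-z_{i+1}^2+o(1)$, with all derivatives. So the branch $T_1\circ T_0^k$ satisfies (W1) for large $k$.

\smallskip
\noindent{\bf (2) The sheet.} Choose $j=j(k)$ as in (A1), tending to infinity so slowly that $h=|\gamma|^{-j}$ is subexponentially small in $k$. Let $J\geq1$ be the least integer with $|\gamma|^{2^{1-J}}\leq(\lambda|\gamma|)^2$. By minimality, and since $\lambda<1$, we also have $|\gamma|^{2^{1-J}}>\lambda|\gamma|$.

We look for excursions $i=1,\dots,J$ that start at given bounded $(\xi_1,z_1)$ and end on the graph \eqref{eq:Sigma}. The last equation reads $w_J^2=\ell'B^{-j}(q^*)^c(1+o(1))\asymp h$. For the others consider the model recursion $W_i^2=bW_{i+1}$, with signs chosen such that $bW_{i+1}>0$. Its solution satisfies
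\[
|W_i|\asymp|b|\,\big(|\gamma|^k\sqrt h\big)^{2^{i-J}}.
\]
By the choice of $J$, $|W_1|\to\infty$ and $bW_1\to0$. Also $|W_i|$ increases with $i$, and $\alpha W_i\to0$. Near this solution \eqref{eq:res1} gives $\hat q_i=\mathbf b'W_i+o(|W_i|)$, because $|\gamma|^{-k}|W_{i+1}|\asymp|w_iW_i|$. Then \eqref{eq:res2} gives $W_i^2=bW_{i+1}(1+o(1))$ for $i<J$.

Hence the operator that replaces each $W_i$ by the square root of its right-hand side preserves the set of sequences whose ratios to the model solution lie in $[0.9,1.1]$. Its first and second derivatives are $O(1/|W_1|+\sqrt h)$, so it has a fixed point. This gives a piece of $W^s(O)$ of the form $\hat q_1=\hat q_1(\xi_1,z_1)$, with $C^2$ norm $O(|W_1|)$. Take $\kappa=(\max(|\alpha|,|b|)/|W_1|)^{1/2}$, with the model value of $W_1$. Then \eqref{eq:kappa} holds and $\kappa W_1\to0$. Following the orbits near this piece until they reach $W^s_{loc}\cap\Pi^+$, we obtain an exit that satisfies (W3).

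\smallskip
\noindent{\bf (3) The leaf.} Now start on $W^u_{loc}$, that is, with $\tilde p_0=0$. Then $w_0^2=\mu+o(\lambda^k)$, and we choose the root with $W_0<0$, so that $|W_0|\asymp\lambda^{-k/2}$. Continue with the model recursion $W_i=-\sqrt{|W_{i-1}|}$ up to the last index $J'$ with $|W_{J'}|\geq10$, and prescribe the final value $\eta_{J'+1}$ in the unit ball. Since $\lambda^k|W_0|\to0$, equations \eqref{eq:res1}, \eqref{eq:res2} and \eqref{eq:kappa} give
\[
W_i^2=a+|W_{i-1}|(1+o(1)),\qquad 1\leq i\leq J' .
\]
Taking the negative square root halves relative errors, and is a contraction in the supremum norm because $|W_i|\geq9$. So there is a solution within five per cent of the model one. Its end point has $\xi=o(1)$ and $z\in[-106,-9.4]$, with derivatives $o(1)$ in $\eta_{J'+1}$. These end points form a piece of $W^u(O)$, and we obtain an entrance that satisfies (W2).
\end{proof}

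\section{Passage through a saddle-node}\label{sec:sn}
\subsection{Reduction to the center coordinate}
The next two lemmas are versions of the center manifold theorem \cite{HPS} and of the convergence of saddle-node transition maps \cite{NPT,La,DRV}. We include proofs because we need uniformity up to the flat limit.

\begin{lem}\label{lem:reduction}
Let $g$ be a diffeomorphism of $\R$ such that $1/g'$ and the derivatives of $g$ of orders $1,\dots,r$ are bounded, and let $\vartheta>0$. For every $T$ sufficiently $C^r$-close to the flat branch $g$ there are new coordinates and a diffeomorphism $\hat g$ with the following properties.
\begin{enumerate}
\item The sets $\{\xi=0\}$ and $\{\eta=0\}$ are invariant, and $z=\hat g(\bar z)$ on each of them.
\item The $n$-th iterate of $T$ is $C\vartheta^n$-close in $C^{r-3}$ to the flat branch $\hat g^n$.
\end{enumerate}
The change of coordinates and $\hat g$ depend continuously on $T$ in $C^{r-3}$. For flat $T$ they are the identity and the center map of $T$.
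\end{lem}

\begin{proof}
Let $\delta$ be the distance from $T$ to the flat branch, and $K=2\sup\max(|g'|,1/|g'|)$. For $-\infty\leq m\leq0\leq n\leq\infty$, consider orbits $(\xi_i,z_i,\eta_i)_{m\leq i\leq n}$ with prescribed $\xi_m$, $z_0$, $\eta_n$; nothing is prescribed at an infinite end. Solve the center equation for $z_i$ when $i<0$, and for $z_{i+1}$ when $i\geq0$. For small $\delta$ the resulting operator is a contraction for each of the weights $K^{-s|i|}$, $1\leq s\leq r$. So the orbit exists and is unique. Differentiating the equations, one bounds the derivatives of order $s\leq r-1$ of its $i$-th point by $CK^{s|i|}$.

The cases $(m,n)=(0,\infty)$ and $(-\infty,0)$ give invariant graphs of $\eta$ over $(\xi,z)$ and of $\xi$ over $(z,\eta)$, which are $C^{r-1}$-small. Straighten them, and let $\hat g$ be the center map on their intersection. Now $|\xi_i|\leq(C\delta)^{i-m}$ and $|\eta_i|\leq(C\delta)^{n-i}$.

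Along the orbit of a point $(\xi,z,0)$, the functions $\hat g^i(z_i)$ have increments $O((CK\delta)^i)$. Their derivatives up to order $r-1$ are bounded by $CK_1^i$, where $K_1$ does not depend on $\delta$. By the interpolation inequality, they converge in $C^{r-2}$ to a function $z^s(\xi,z)$ close to $z$. In the same way we define $z^u(z,\eta)=\lim\hat g^{-i}(z_{-i})$ on $\{\xi=0\}$. With $z^s+z^u-z$ as the new center coordinate, statement 1 holds. Thus $z_i-\hat g(z_{i+1})=O(|\xi_i||\eta_{i+1}|)$, and the $n$-th iterate differs from the flat branch $\hat g^n$ by $O(n(CK\delta)^n)$ in $C^0$. In $C^{r-2}$ the difference is at most $CK_2^n$, with $K_2$ independent of $\delta$. Interpolating once more gives statement 2 for small $\delta$. All the objects are $C^0$-continuous in $T$ and uniformly bounded in $C^{r-2}$, which gives the last assertion.
\end{proof}

We apply this lemma to branches given only over an interval of $z$, after extending them by a cut-off. We use it only for orbits that stay where the branch is unchanged.

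\begin{lem}\label{lem:lavaurs}
Let $g$ be a $C^r$ map of a compact interval with $g'>0$ and $g\leq\id$, whose only fixed point $z_S$ is interior. There are functions $\Phi^+$ on $z>z_S$ and $\Phi^-$ on $z<z_S$, with positive derivatives that depend continuously on $g$ in $C^{r-3}_{loc}$, such that the following holds. Let $g_j\to g$ in $C^r$, $g_j<\id$, $n_j\to\infty$, and $g_j^{n_j}(z^+)\to z'$, where $z'<z_S<z^+$ are interior points. Then $\Phi^-\circ g_j^{n_j}-\Phi^+$ converges to a constant in $C^{r-2}$ on a neighborhood of $z^+$ determined by $g$, $z^+$ and $z'$.
\end{lem}

\begin{proof}
For $g$, or for any of the $g_j$, put $v=\id-g$ and
\[
s(z)=\log g'(z)-\log\int_0^1g'(z-\tau v(z))\,d\tau=O(v(z)).
\]
The integral equals $v(g(z))/v(z)$. Hence
\begin{equation}\label{eq:Dgn}
\D g^n(z)=\frac{v(g^n(z))}{v(z)}\,e^{S_n(z)},\qquad S_n=\sum_{i<n}s\circ g^i .
\end{equation}
Since $\sum_{i<n}v(g^i(z))=z-g^n(z)$, the sums $S_n$ are uniformly bounded. For the same reason, the terms with $|g^i(z)-z_S|<\ep$ contribute $O(\ep)$, for $g$ and for all $g_j$ with large $j$.

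The operator $\mathcal V=v\,d/dz$ satisfies $\mathcal V(\varphi\circ g^i)=e^{S_i}\,(\mathcal V\varphi)\circ g^i$, and $\mathcal V^ls=O(v)$. By induction on $l$, the functions $\mathcal V^lS_n$ are uniformly bounded for $l\leq r-2$. So the maps $g_j^{n_j}$ are bounded in $C^{r-1}$ near $z^+$.

Put $S^+=\sum_{i\geq0}s\circ g^i$ on the right of $z_S$ and $S^-=\sum_{i\geq1}s\circ g^{-i}$ on the left, and define $(\Phi^\pm)'=e^{\pm S^\pm}/v$. The same bounds show that these functions depend continuously on $g$. By \eqref{eq:Dgn}, every limit $G$ of the maps $g_j^{n_j}$ satisfies $G'=(v\circ G/v)\,e^{S^++S^-\circ G}$, that is, $(\Phi^-\circ G)'=(\Phi^+)'$. Together with $G(z^+)=z'$, this determines $G$.
\end{proof}

\subsection{Channels}
\begin{defi}[Channels]\label{def:channel}
A {\em channel} at $\mu_*$ is a sequence of intervals $\mathcal I_N\not\ni\mu_*$ converging to $\mu_*$, with continuous surjections $t:\mathcal I_N\to[-t_0,t_0]$, and with a box, an entrance and two exits that depend continuously on $\mu\in\mathcal I_N$. We require that, uniformly on $\mathcal I_N$ as $N\to\infty$, the entrance and the exits approach flat ones
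\[
E=(0,\ t+e(\tilde p),\ \mathsf q_*(\tilde p)),\qquad X_i=(\phi_i(w,y),\ 0,\ \mathsf p_i(w,y)),\quad i=1,2,
\]
defined near zero, with $e(0)=0$, $\phi_1(w,0)=w$ and $\phi_2(w,0)=-w^2+O(w^3)$. Denoting $\ell_E=\partial_{\tilde x}e(0)$, and by $\sigma_i(w)\in\R^2$ the $x$-component of $\mathsf p_i(w,0)$, we also require that
\begin{equation}\label{eq:nondeg}
\ell_E\neq0,\qquad \sigma_2(0)\neq0,\qquad\sigma_2'(0)\ne0,\qquad \sigma_1(0)\wedge\sigma_1'(0)\neq0 .
\end{equation}
The {\em data} of the channel are these limit functions together with the map $T_0$ at $\mu_*$.
\end{defi}

\begin{prop}\label{prop:channel}
There is $\delta>0$ such that every $\delta$-window contains a channel.
\end{prop}

\begin{proof}
{\bf (1) The saddle-node.} Apply Lemma~\ref{lem:reduction} to the branch $T$ of the window over $[-150,-0.15]$, where $a-z^2$ is increasing. We extend it so that its center map stays below the identity outside this interval. Move $\mu$ from a value with $a=-0.3$ towards a value with $a=-0.2$, and let $\mu_*$ be the first value at which $\hat g$ has a fixed point. Since $\hat g''\approx-2$, this point $z_S\approx-1/2$ is unique, and $a\approx-1/4$.

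Let $X_1$ be the exit of the window, and let $X_2$ be the exit obtained by applying first $T$, near $\bar z=0$, and then $X_1$. By (W1) and (W3), at $\mu_*$ the function $X_2^z(0,w,0)$ has a non-degenerate maximum with value $z^+\approx-1/4$. Let $z^-=E^z(0,0)$. Then $z^-<z_S<z^+$. Take the functions of Lemma~\ref{lem:lavaurs} for $\hat g$ at $\mu_*$, normalized by $\Phi^\pm(z^\pm)=0$.

\smallskip
\noindent{\bf (2) The limit.} At $\mu_*$ the orbit of $z^+$ stays to the right of $z_S$. On any compact set of earlier values of $\mu$, it passes $z^--1$ after a bounded number of steps. So, for a small $t_0$, there are intervals $\mathcal I_N\to\mu_*$ on which
\[
t=-\Phi^-\big(\hat g^{2N}(z^+)\big)
\]
runs over $[-t_0,t_0]$. By Lemma~\ref{lem:lavaurs}, $\Phi^-\circ\hat g^{2N}=\Phi^+-t+o(1)$ near $z^+$.

The new box lies in the middle of the passage. It has the same $\xi$ and $\eta$, and its center coordinate is $\Phi^+\circ\hat g^{-N}(z)$. The new entrance is the old one followed by $T^N$, and the new exits are $T^N$ followed by $X_i$. The derivatives of $\hat g^{\pm N}$ grow at most exponentially, at a rate independent of $\delta$, so the errors $O(\vartheta^N)$ of Lemma~\ref{lem:reduction} still tend to zero if $\vartheta$ is small. Hence the new objects converge to flat ones, with
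\[
e=\Phi^-\circ E^z(\cdot,0),\quad \mathsf q_*=E^q(\cdot,0),\quad \phi_i=\Phi^+\circ X_i^z(0,\cdot,\cdot),\quad \mathsf p_i=X_i^p(0,\cdot,\cdot).
\]
A change of $w$ brings $\phi_1$ and $\phi_2$ to the required form.

\smallskip
\noindent{\bf (3) Non-degeneracy.} Let $\mu=\mu_*$. The point $E(0,0)$ of the leaf tends to the saddle-node. Since the center multiplier is $1$, a vector at this point is exponentially contracted only if $dz=d\eta=0$. So $\mathcal E^{ss}$ lies in this subspace, and $\mathcal E^{cu}$ is transverse to it. As $\mathcal E^{cu}$ is the image of $\{dp^{ss}=0\}$ by the entrance, this means that $\ell_E\neq0$.

The curves $X_i(0,w,0)$ lie in $\{\xi=0,\,z>z_S\}$. Their tangent vectors do not grow exponentially under backward iteration, so they are not in $\mathcal E^{ss}$. On $W^s_{loc}$ this says that $\sigma_i'(0)\ne0$. Also $\sigma_i(0)\neq0$, since these points are close to $x^+$.

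It remains to arrange the last condition in \eqref{eq:nondeg}. Continue the first exit by $T_0^j$ and then along the transverse homoclinic orbit of (A1). For large $j$ the new exit again has a flat limit with $\partial_w\phi_1\neq0$. By \eqref{eq:T0}, its curve is
\[
x^*+\lambda^j\big(\mathbf AR^j\sigma_1(w)+o(1)\big)\quad\text{in }C^1,
\]
where $x^*\neq0$, and the matrix $\mathbf A$ is invertible by C3. For one of any two consecutive $j$, the angle between the lines of $\mathbf AR^j\sigma_1'(0)$ and $x^*$ is bounded away from zero. We fix a large $j$ of this kind.
\end{proof}

\subsection{One-dimensional maps of a channel}\label{sec:1d}
In a channel, follow the exit $X_i$ by $T_0^n$ and then by the entrance. For the flat limits and large $n$, equations \eqref{eq:T0}, $p=\mathsf p_i(w,y)$ and $q=\mathsf q_*(\tilde p)$ determine $p,y,\tilde p,q$ as functions of $w$. We obtain the relation
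\begin{equation}\label{eq:rel}
z=\phi_{i,n}(w),\quad \bar z=t+e_{i,n}(w),\qquad\text{where}\quad \phi_{i,n}\to\phi_i(\cdot,0),\quad \lambda^{-n}e_{i,n}-\ell_ER^n\sigma_i\to0
\end{equation}
as $n\to\infty$. Wherever $e_{i,n}'\neq0$, this is a flat branch with center map $\phi_{i,n}\circ e_{i,n}^{-1}(\bar z-t)$. For a fixed $n$, it is the limit of true branches as $N\to\infty$.

Suppose that $\omega(\mu_*)$ is $\pi/8$-dense. Then there are arbitrarily large $n$ with $\ell_ER^n\sigma_2(0)\geq c$ and $|\ell_ER^n\sigma_2'(0)|\geq c$. Let $w_n$ be the critical point of $\phi_{2,n}$, and put
\[
\alpha=e_{2,n}'(w_n),\qquad z=t+e_{2,n}(w_n)+\alpha^2\zeta,\qquad a=\alpha^{-2}\big(\phi_{2,n}(w_n)-e_{2,n}(w_n)-t\big).
\]
Thus $|\alpha|\asymp\lambda^n$, and bounded values of $a$ and $\zeta$ correspond to small $t$ and $z$. In the coordinate $\zeta$, the center map for $i=2$ is
\begin{equation}\label{eq:ga}
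g_a=a+g,\qquad g(0)=g'(0)=0,
\end{equation}
where $g$ does not depend on $t$. As $n\to\infty$, we have $g\to-\zeta^2$ on compact sets, and $g''\to-2$ uniformly for $|\zeta|\leq C\lambda^{-n/2}$. The leaf of the entrance, $z=t$, lies at a point $\zeta_0<0$ which is independent of $a$ and satisfies $|\zeta_0|\asymp\lambda^{-n}$. The other center maps \eqref{eq:rel} also depend on $a$ only through an additive term $a$.

The channel of Proposition~\ref{prop:channel} may lie at a value of $\omega$ which is not dense enough for what follows. The next statement lets us improve $\omega$ without losing control of the geometry.

\begin{prop}\label{prop:second}
Arbitrarily close to $\mu=0$ there is a value $\mu_*$, with $\omega(\mu_*)$ being $\pi/8$-dense, and there are channels at values $\mu_N\to\mu_*$, $\mu_N\ne\mu_*$, whose data converge to functions that satisfy all the requirements of Definition~\ref{def:channel}.
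\end{prop}

\begin{proof}
Take a channel given by Propositions~\ref{prop:window} and~\ref{prop:channel}. By (A2), $\omega(\mu_*)$ is $\pi/8$-dense. Fix a large $n$ as above. One of the successive negative preimages of $\zeta_0$ under $g_a$ lies in $(-110,-9)$ for all $a\in[-0.3,-0.2]$. Continue the entrance by the corresponding number of iterates of the branch \eqref{eq:ga}. Together with this branch and the exit $X_1$, we obtain a $\delta$-window in $\mathcal I_N$ for every large $N$. These windows converge to a flat one.

Steps (1) and (2) of the proof of Proposition~\ref{prop:channel} also apply to the flat window. Since its center map is $a+g$, there is just one value of $a$ with a saddle-node. By Lemmas~\ref{lem:reduction} and~\ref{lem:lavaurs}, the data produced by these two steps therefore converge to those of the flat window. For the flat window, the new $\ell_E$ is a non-zero multiple of the old one, and both new curves are regular reparametrizations of arcs of the old $\sigma_1$ near $w=0$. So \eqref{eq:nondeg} holds in the limit, and for all large $N$, without the modification of step (3).
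\end{proof}

\section{Heterodimensional cycle involving $O$ and $Q$}\label{sec:cycle}
\subsection{Quadratic maps with an overlap}
Let $g_a$ be a $C^5$ family of the form \eqref{eq:ga}, with $g''$ uniformly close to $-2$ on an interval $[-M,3]$, $M\geq3$. For $a$ near $2$, let $\zeta_-\approx-2$ be the left fixed point and $\zeta_+\approx2$ its other preimage. There is a unique $a_*\approx2$ at which $g_a(0)=\zeta_+$. Let $\zeta_0$ and $\zeta_*$ be points of $(g_{a_*}(-M),\zeta_-)$. Finally, let $\psi_{i,a}=\psi_i+a-a_*$, $i=1,2$, be $C^5$ maps defined near $\zeta_*$ such that
\begin{equation}\label{eq:overlap}
\psi_1(\zeta_*)=0,\qquad |\psi_2(\zeta_*)|\leq1,\qquad |\psi_2'(\zeta_*)|\geq200\,|\psi_1'(\zeta_*)|>0 .
\end{equation}
By a {\em word} we mean a finite composition of $g_a$, $\psi_{1,a}$ and $\psi_{2,a}$.

\begin{lem}\label{lem:1d}
There are an interval $\mathcal A$, arbitrarily close to $a_*$, and words $F_a$ and $V_a$ with the following properties for $a\in\mathcal A$.
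\begin{enumerate}
\item $F_a$ has a fixed point $\zeta_Q(a)$ near $0$, continuous in $a$, with multiplier in $(0,1)$. The point $0$ is a strict local extremum of $F_a$, and its orbit tends to $\zeta_Q(a)$ without meeting a critical point again.
\item $V_a'(\zeta_Q(a))\neq0$, and $V_a(\zeta_Q(a))-\zeta_0$ has opposite signs at the ends of $\mathcal A$.
\end{enumerate}
\end{lem}

\begin{proof}
{\bf (1) The return map.} Let $\chi\approx4$ be the multiplier of $\zeta_-$. Let $\mathcal K$ be an increasing linearizing coordinate at $\zeta_-$, extended to the left by $g_a$. For small $\zeta$ and $a-a_*$,
\[
\mathcal K(g_a^2(\zeta))=-c_1(a-a_*)(1+o(1))+c_2\zeta^2(1+o(1)),\qquad c_1,c_2>0,
\]
and this expansion may be differentiated. Put $F_a=\psi_{1,a}\circ g_a^{n+2}$. We have $\mathcal K\circ g_a^n=\chi^n\mathcal K$ and $\mathcal K(\zeta_*)<0$. So there are values $a_n=a_*+\ep_n$ with $F_{a_n}(0)=0$, such that $\chi(a_*)^n\ep_n$ has a positive limit. We write $\ep$ for $\ep_n$. For suitable constants $C_1,C_2\ne0$, the substitution
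\[
\zeta=C_1\ep Y,\qquad a=a_n+C_2\ep^2A
\]
turns $F_a$ into a map $Y\mapsto\bar Y$ which converges to $A-Y^2$ in $C^1$ on compact sets. The same expansion shows that, for a small constant $c_0$ and large $n$, this map is regular and
\begin{equation}\label{eq:escape}
Y^2/2\leq|\bar Y|\leq2Y^2\qquad\text{when } |A|\leq1/4,\quad 10\leq|Y|\leq c_0\ep^{-1/2}.
\end{equation}

Let $\mathcal A_n$ be the interval $A\in[-0.24,-0.09]$. Its length is $O(\ep^2)$. Statement 1 holds on it, with a fixed point whose coordinate $Y_Q$ runs from approximately $-0.4$ to approximately $-0.1$. Now replace the last letter $\psi_1$ of $F_a$ by $\psi_2$. This takes $\zeta_Q$ to
\begin{equation}\label{eq:v0}
v_0(a)=\psi_{2,a}\circ\psi_{1,a}^{-1}(\zeta_Q)=u_0+C_1\ep\,(\kappa_0Y_Q+\kappa_1+o(1)),
\end{equation}
where $u_0=\psi_2(\zeta_*)$, and $\kappa_0,\kappa_1$ are constants with $|\kappa_0|\geq200$.

\smallskip
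\noindent{\bf (2) A criterion.} We claim that there is a constant $C_3$ for which the following is enough to prove statement 2:
\begin{itemize}
\item[$(*)$] for some arbitrarily large $n$, on a subinterval of $\mathcal A_n$, some word is regular at $\zeta_Q(a)$, and the image of $\zeta_Q(a)$ under it stays in $[-1.6,1.6]$ and varies by at least $C_3\sqrt\ep$.
\end{itemize}
On $I=[\zeta_-,\zeta_+]$ consider the metric $|d\zeta|/\rho(\zeta)$, where $\rho^2=(\zeta-\zeta_-)(\zeta_+-\zeta)$. The total length of $I$ is $\pi$. Up to factors close to $1$, we have $|g'|=2|\zeta|$, $g_a-\zeta_-=\rho^2$ and $g_a(0)-g_a=\zeta^2$. For $a\geq a_*$ we have $\zeta_+\leq g_a(0)$, with equality at $a_*$. Hence $g_a$ expands the metric by at least $1.9$ wherever it maps into $I$. At $a_*$ the expansion factor lies in $[1.9,2.1]$.

For $a\in\mathcal A_n$, the points that leave $I$ in one step form a gap around $0$ of length $\asymp\sqrt\ep$. Take any interval in $[-1.6,1.6]$ of length $C\sqrt\ep$, with $C$ large. Its iterates grow in our metric until one of them meets the gap. That iterate is longer than the gap, so it contains an end point of the gap. Thus the interval contains a point $\zeta'$ whose orbit avoids the open gap and arrives at $\zeta_-$.

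Along this orbit, $|\D g_a^l(\zeta')|\geq c\sqrt\ep\,1.9^l$. Indeed, up to the last visit to $[-1.7,1.7]$ before time $l$ we use the metric; the next factor is at least $c\sqrt\ep$; and the later factors exceed $3$. So the continuation $\zeta'(a)$ has speed at most $\sum_lC|\D g_a^l|^{-1}=O(\ep^{-1/2})$, and it moves by $O(\ep^{3/2})$ over $\mathcal A_n$.

Assume $(*)$ with $C_3=3C$, and choose $\zeta'$ in the middle third of the interval swept out. Then the image of $\zeta_Q(a)$ crosses $\zeta'(a)$ from one side to the other. So, on some smaller interval of $a$, a further regular iterate starts at $\zeta_-$ and moves to the left of $\zeta_-$. Since $g_a$ multiplies $\mathcal K$ by $\chi$, a still further iterate crosses $\zeta_0$ on a subinterval. This is statement 2.

It remains to prove $(*)$. Let $u_i=g_{a_*}^i(u_0)$. There are two cases.

\smallskip
\noindent{\bf (3) The orbit $u_i$ never meets $0$.} Then it stays in the interior of $I$. We compare it with $v_i(a)=g_a^i(v_0(a))$ by a distortion estimate of the type used in \cite{BC}. Let $D_i=|\D g_{a_*}^i(u_0)|$, and let $J_i\in[1.9^i,2.1^i]$ be the same derivative in the metric of step (2), so that $D_i\asymp J_i\rho(u_i)$.

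Call a time $i$ {\em central} if $|u_i|\leq1.5$, and let $i'$ be the first central time not less than $i$. Bounded distortion near $\zeta_\pm$ gives $D_{i'}/D_i\asymp\rho(u_i)^{-2}$, and hence $\rho(u_i)\asymp J_i/J_{i'}$. For central times $j\to\infty$ we deduce that
\begin{equation}\label{eq:sums}
\sum_{i\leq j}\frac1{D_i}\asymp\sum_{i\leq j}\frac{J_{i'}}{J_i^2}=o(J_j),\qquad \sum_{i<j}\frac{D_i}{|u_i|}=O(J_j).
\end{equation}
The first estimate follows by dominated convergence, since $J_{i'}\leq J_j$. In the second sum, a non-central term is $O(J_i)$. For central $i$ we have $|u_i|\asymp\rho(u_{i+1})$, so the term is $\asymp J_{(i+1)'}$, and the times $(i+1)'\leq j$ are distinct for distinct central $i$.

Fix a large constant $K$. For a large central $j$, choose $n$ such that $K/5\leq\ep J_j^2\leq K$. We have
\[
v_{i+1}-u_{i+1}=g'(u_i)\Big(1+O\Big(\frac{|v_i-u_i|}{|u_i|}\Big)\Big)(v_i-u_i)+O(\ep),\qquad v_0-u_0=O(\ep).
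\]
As long as $\sum_{l<i}|v_l-u_l|/|u_l|\leq1$, this gives $|v_i-u_i|\leq C\ep D_i\sum_{l\leq i}D_l^{-1}=o(\ep J_j)D_i$. By \eqref{eq:sums} the sum is then $o(\ep J_j^2)=o(1)$, so by induction these bounds hold for all $i\leq j$. Consequently $v_j=u_j+o(1)$, and the derivatives along the two orbits agree up to a factor $1+o(1)$.

Now compare the two ends of $\mathcal A_n$. By \eqref{eq:v0}, the values of $v_0$ differ by $\asymp\ep$. The values of $a$ differ by $O(\ep^2)$, which changes $v_j$ by $O(\ep^2D_j\sum_{l\leq j}D_l^{-1})=o(\ep D_j)$. So the values of $v_j$ differ by at least $c\,\ep J_j\geq c\sqrt{K\ep/5}$, where $c$ does not depend on $K$. For large $K$ this gives $(*)$.

\smallskip
\noindent{\bf (4) $u_i=0$ for some $i\geq0$.} Since $|u_0|\leq1$, the metric gives $D_i\geq0.9$. By \eqref{eq:v0}, the point $g_a^i(v_0(a))$ has the rescaled coordinate $Y_0=\kappa Y_Q+\kappa'+o(1)$, with constants $\kappa,\kappa'$ and $|\kappa|\geq180$. So there is a fixed interval of $A$ on which $|Y_0|>10$, and at whose ends the limit values $Y^-<Y^+$ of $|Y_0|$ differ by at least $1$. Let $Y_l$ be the iterates of $Y_0$ under the rescaled $F_a$.

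For the limit map $A-Y^2$ we have $\big|2^{-l}\log|Y_l|-\log|Y_0|\big|\leq0.3/Y_0^2$. On the other hand, $\log(Y^+/Y^-)\geq1/(Y^-+1)>0.6/(Y^-)^2$. So the ratio of the two end values of $|Y_l|$ tends to infinity with $l$. After a fixed number of iterates we may therefore assume that, for all large $n$, $|Y_0|\leq Y^-$ at one end and $|Y_0|\geq Y^+$ at the other, for new constants with $Y^+>5Y^-$.

As long as \eqref{eq:escape} applies, $|Y_j|\leq(2Y^-)^{2^j}$ at the first end and $|Y_j|\geq(Y^+/2)^{2^j}$ at the second. For large $j$, choose $n$ such that $1/\ep$ is within a bounded factor of the geometric mean of these two numbers. Then $\ep Y_j=o(1)$ at the first end. Move $a$ towards the second end. While $\ep|Y_j|\leq c_0^2/8$, all the earlier iterates satisfy $|Y_l|\leq c_0\ep^{-1/2}/2$, so \eqref{eq:escape} continues to apply. This cannot go on up to the second end. Hence $\ep|Y_j|$ grows from $o(1)$ to $c_0^2/8$ on a subinterval, and we again have $(*)$.
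\end{proof}

\subsection{Non-transverse intersection of $W^u(O)$ with $W^s(Q)$}
\begin{prop}\label{prop:cycle}
Arbitrarily close to $\mu=0$ there is a channel whose center maps include maps $g_a,\psi_{1,a},\psi_{2,a}$ as in Lemma~\ref{lem:1d}, with the leaf of the entrance at $\zeta_0$. For every large $N$, there is $\mu_N\in\mathcal I_N$ with $a\in\mathcal A$ at which the branch corresponding to $F_a$ has a fixed point $Q$ of index $d^u+1$, and the preimage of $W^s_{loc}(Q)$ by the branch corresponding to $V_a$ meets the leaf of the entrance.
\end{prop}

\begin{proof}
Consider first the limit data of Proposition~\ref{prop:second}. Fix $n$ as in Section~\ref{sec:1d}, so large that $g_a$ and $\zeta_0$ satisfy the assumptions of Lemma~\ref{lem:1d}. Let $z_c$ be the $z$-coordinate of the critical point $\zeta=0$ at $a=a_*$. For large $n$ it is so close to $0$ that $\sigma_1\wedge\sigma_1'\neq0$ on $|w-z_c|\leq3\alpha^2$.

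For each large $j$ choose $\theta_j$ with $\ell_ER_{\theta_j}(\mathrm I-\lambda^jR^j)\sigma_1(z_c)=0$. We can assume that $\theta_j$ converges to a zero of $\ell_ER_\theta\sigma_1(z_c)$. Then $\ell_ER_{\theta_j}\sigma_1'(z_c)$ stays away from zero. For one of any two consecutive large $j$, the number $\ell_ER_{\theta_j}R^j\sigma_1'(z_c)$ is non-zero as well. We fix such a $j$, with $\lambda^j$ very small. By the implicit function theorem, there is an open arc $\Theta\ni\theta_j$ such that, for $\theta$ in its closure, the equation
\begin{equation}\label{eq:chord}
\lambda^j\ell_ER_\theta R^j\sigma_1(w')=\ell_ER_\theta\sigma_1(z_c)
\end{equation}
has a solution with $|w'-z_c|<\alpha^2/2$ and
\begin{equation}\label{eq:ratio}
|\ell_ER_\theta\sigma_1'(z_c)|>250\,\lambda^j|\ell_ER_\theta R^j\sigma_1'(w')|>0 .
\end{equation}
These properties persist for nearby data, with the same $n$, $j$ and $\Theta$. By \eqref{eq:dense}, we can therefore fix one of the channels of Proposition~\ref{prop:second} for which they hold, and for which $n_1\omega\in\Theta$ for infinitely many $n_1$. From now on $\mu_*$, $\mathcal I_N$ and $N$ refer to this channel.

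Take a large $n_1$ of this kind. Let $\psi_{1,a}$ and $\psi_{2,a}$ be the center maps \eqref{eq:rel} with $i=1$ and with passage lengths $n_1$ and $n_1+j$. Let $\zeta_*$ be the point which $\psi_{1,a_*}$ takes to the critical point. It tends to $\zeta_0$ as $n_1\to\infty$. By \eqref{eq:rel}, \eqref{eq:chord} and \eqref{eq:ratio}, conditions \eqref{eq:overlap} hold, and Lemma~\ref{lem:1d} applies.

The words $F_a$ and $V_a$ are now fixed, and we let $N\to\infty$. By Remark~\ref{rem:flat}, for $\mu\in\mathcal I_N$ with $a\in\mathcal A$ we get a fixed point $Q$ of index $d^u+1$. The preimage of $W^s_{loc}(Q)$ by the branch $V_a$ is an ss-disc located near $V_a(\zeta_Q(a))$. The leaf is a uu-disc located near $\zeta_0$. The projections of the two discs to the $(\xi,\eta)$-space meet at exactly one point. The difference of their center coordinates over this point is continuous in $\mu$, and it changes sign as $a$ crosses $\mathcal A$. We take $\mu_N$ to be a zero of this difference.
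\end{proof}

\section{Creating robust heterodimensional dynamics: proof of Theorem~\ref{thm:main}}\label{sec:blenders}
We show that the conclusions of the theorem hold for $f_{\mu_N}$ when $N$ is large. They are $C^1$-open, so they hold on an interval around $\mu_N$. Since $\mu_N$ can be taken arbitrarily close to $0$, this proves the theorem.

\subsection{Return maps near the cycle}
Pass to a subsequence along which $a(\mu_N)$ converges. Then the branches $T_N$ corresponding to $F_a$ converge to a flat one. Apply Lemma~\ref{lem:reduction} near $\zeta_Q$, and linearize the center map $\hat g$. We get convergent coordinates in which $Q=0$ and $W^s_{loc}(Q)=\{z=0,\eta=0\}$. In them $T_N^m$ is $O(\vartheta^m)$-close in $C^1$ to the flat branch $\nu_N^{-m}\bar z$, where $\nu_N\to\nu>1$ and $\vartheta\nu_N<1/2$.

Continue the entrance by the branch $V_a$. Since $V_a$ is regular, the resulting entrances $E_N$ converge to a flat one. By Proposition~\ref{prop:cycle} we have $E_N^z(0,0)=0$ exactly, and $\partial_{\tilde x}E_N^z(0,0)$ tends to a non-zero covector $\ell_Q$. The first exit converges to a flat one, whose curve $\sigma(z)$ satisfies $\sigma(0)\wedge\sigma'(0)\neq0$.

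Consider the branch made of this exit, $T_0^n$, the entrance $E_N$, and $T_N^m$. Let $n,m\to\infty$ with $N$, in such a way that $\nu_N^m\lambda^n\to\tau\in(0,\infty)$ and $n\omega\to\theta$, where $\lambda$ and $\omega$ are taken at $\mu_N$. Let $x$ be the $x$-coordinate at the end of the exit. The center coordinate at the end of $E_N$ is, in $C^1$,
\[
\lambda^n\,\partial_{\tilde x}E_N^z(0,0)\,R^nx+O(\hat\lambda^n+\lambda^{2n}+\vartheta^m),
\]
and it also equals $\nu_N^{-m}\bar z+O(\vartheta^m)$. The error terms tend to zero after multiplication by $\nu_N^m$. So, wherever the function below is regular, the branches converge in $C^1$ to the flat branch
\begin{equation}\label{eq:Psi}
\bar z=\Psi(z)=\tau\,\ell_QR_\theta\sigma(z).
\end{equation}

Let us see which pairs $(\tau,\theta)$ occur. Let $H_N$ be the closed subgroup of $\R^2/\mathbb Z^2$ generated by $(\log\lambda/\log\nu_N,\ \omega/2\pi)$. Each of its points is a limit of arbitrarily large positive multiples of the generator. Along a subsequence, $H_N$ converges in the Hausdorff metric to a closed subgroup $H$. By \eqref{eq:dense}, $H$ projects onto the second circle, so it contains a one-parameter subgroup $s\mapsto(Ks,s)$. Hence \eqref{eq:Psi} occurs, with $n$ growing as fast as we wish, for all
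\[
\theta\in\R,\qquad \tau=\nu^{\,l+K\theta/2\pi},\qquad l\in\mathbb Z .
\]

Choose $\theta_0$ with $\ell_QR_{\theta_0}\sigma(0)=0$ and $\ell_QR_{\theta_0}\sigma'(0)>0$. For a fixed $l$,
\[
\Psi(z)=s_lz+s_l'(\theta-\theta_0)+O\big(z^2+(\theta-\theta_0)^2\big),\qquad s_l=\nu^ls_0>0,\quad s_l'\neq0 .
\]
Take $l$ with $s_l<1/5$. For a small $\rho$, choose finitely many $\theta$ such that the values $\Psi(0)$ form a sufficiently fine net in $[-\rho/2,\rho/2]$. We obtain increasing maps $\Psi_i$ such that
\begin{equation}\label{eq:cover}
0<\Psi_i'<\tfrac14\ \text{ on }[-\rho,\rho],\qquad \Psi_i([-\rho,\rho])\subset(-\rho,\rho),\qquad [-\tfrac\rho2,\tfrac\rho2]\subset\bigcup_i\Psi_i\big((-\tfrac\rho4,\tfrac\rho4)\big).
\end{equation}
Taking $l$ with $s_l>5$, we get a second finite family, with the same $\rho$, whose inverses satisfy \eqref{eq:cover}. For large $N$, both families are approximated in $C^1$ by branches of $f_{\mu_N}$. The arguments below use only this approximation and the $C^1$-closeness of a leaf and of sheets to their flat limits. They therefore apply to all systems $C^1$-close to $f_{\mu_N}$.

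\subsection{Blenders and robust intersections}
Each bi-infinite sequence of branches of the first family determines, by contraction, a unique orbit. These orbits form a transitive hyperbolic set $\Lambda_{cs}\subset U$ of index $d^u$. We choose the lengths $n$ distinct for distinct branches, and larger than the durations of the exit, of $E_N$ and of $T_N$. Then the sequence can be read off from the long passages near $O$. So the coding is one-to-one, and $\Lambda_{cs}$ is a basic set. In the same way the second family gives a basic set $\Lambda_{cu}\subset U$ of index $d^u+1$.

We now use the covering argument of \cite{BD96}. By \eqref{eq:cover}, any ss-disc located at $|z|\leq\rho/2$ is pulled back by one of the branches of the first family to an ss-disc of the same kind. Repeating this, we find a point of the disc that belongs to $W^u(\Lambda_{cs})$. So $\Lambda_{cs}$ is a cs-blender. Symmetrically, every uu-disc located at $|z|\leq\rho/2$ meets $W^s(\Lambda_{cu})$, and $\Lambda_{cu}$ is a cu-blender.

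The leaf of $E_N$ is such a uu-disc, and so are some local unstable manifolds of $\Lambda_{cs}$. Hence $W^u(L)$ and $W^u(\Lambda_{cs})$ both meet $W^s(\Lambda_{cu})$. The sheet of the exit and the local stable manifolds of $\Lambda_{cs}$ are graphs over $(\xi,z)$, $|z|\leq\rho$, with small slopes. They are crossed transversely by all the uu-discs just mentioned, and by the local unstable manifolds of $\Lambda_{cu}$, which are graphs over $(z,\eta)$. This proves that $\Lambda_{cs}$ is homoclinically related to $L$, and it proves statement 1 of the theorem.

\subsection{Robust tangency}
For statement 2 we adapt the folding manifolds of \cite{BD12}. Pull back the sheet of the exit by a fixed power of $T_N$, near the critical point of $F_a$. By statement 1 of Lemma~\ref{lem:1d}, if the power is large, we get a piece $\Sigma$ of $W^s(O)$ that is a one-parameter family of ss-discs $D_w$. Its {\em height} $z(w)$, the center coordinate of $D_w$ at $\xi=0$, is $C^1$-close to a fixed function with a strict local extremum in $(-\rho/4,\rho/4)$. Assume this is a maximum; the other case is symmetric.

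Fix a small $\Delta>0$, independent of $N$. Call a family of ss-discs {\em folded} if its maximal height $z_{\max}$ lies in $[-\rho/2,\rho/2]$, the height equals $z_{\max}-\Delta$ at both ends, and it is not smaller in between. A subfamily of $\Sigma$ is folded. Given a folded family, choose $i$ with $|\Psi_i^{-1}(z_{\max})|<\rho/4$. The pull-back by this branch changes the heights by $\Psi_i^{-1}$, up to an error that is small with $1/N$. As $\Psi_i^{-1}$ is increasing and expands by at least $4$, the pull-back again contains a folded subfamily.

We thus get an infinite sequence of branches and of folded families. At an interior maximum of the height of the $j$-th family, the tangent vector to the curve $\xi=0$ has $d\xi=dz=0$. It lies in the unstable cone $|d\xi|+|dz|\leq|d\eta|$, which is forward invariant under our branches. Push this point and vector forward to $\Sigma$, normalize the vector, and take a limit along a subsequence of $j$. The limit point has its whole backward orbit in the branches of the first family, so it belongs to $W^u(\Lambda_{cs})$. The limit vector is tangent to $\Sigma$, and all its backward iterates lie in the unstable cone. So it is also tangent to the unstable leaf through that point. This is the required tangency, and the proof of Theorem~\ref{thm:main} is complete. \qed

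\section{Locked case: proof of Theorem~\ref{thm:locked}}\label{sec:locked}
Now $\Gamma$ is the original tangency, and $R^k$ takes finitely many values. By condition G and compactness, the numbers in G are bounded away from zero, uniformly in $k$, $j$ and small $\mu$. In particular, there is $c_*>0$ such that the distance from any unit vector of the hyperplane $\ell R^kx=0$ to the line $\R\mathbf b$ is at least $3c_*$, for all $k$.

Fix a small $\delta$. Take $U$ and $\mu$ so small that, for orbits in $U$, the quantities $|w|$, $|\tilde p|$, $|y|$ and $|p-p^+|$ in \eqref{eq:T1} are at most $\delta$, and all passages are long in terms of $\delta$. Constants $C$ below do not depend on $\delta$. Call a pair of points of $\Pi^+$ {\em steep} if its difference satisfies
\begin{equation}\label{eq:steep}
\Delta p\ne0,\qquad|\Delta y|\leq\delta|\Delta p|,\qquad \operatorname{dist}(\Delta p,\R\mathbf b)\geq c_*|\Delta p| .
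\end{equation}

\begin{lem}\label{lem:steep}
There is no steep pair of points whose backward orbits lie in $U$.
\end{lem}

\begin{proof}
Take such a pair and consider the preceding excursions. By \eqref{eq:T1},
\[
\Delta p=\mathbf b\,\Delta w+O(\delta|\Delta w|+|\Delta\tilde p|+|\Delta y|).
\]
Together with \eqref{eq:steep} this gives $|\Delta p|+|\Delta w|+|\Delta q|\leq C|\Delta\tilde p|$. The last equation of \eqref{eq:T1} then gives
\begin{equation}\label{eq:ker}
|\partial_{\tilde p}\mathsf m\cdot\Delta\tilde p|\leq C\delta|\Delta\tilde p| ,
\end{equation}
where the derivative is taken at the tangency.

Let $k\leq k'$ be the lengths of the preceding passages, with the value $\infty$ for a point of $W^u_{loc}$. They are not both infinite, as $\Delta\tilde p\ne0$. If $k<k'$, then by \eqref{eq:T0}
\[
\Delta\tilde p=\pm\lambda^k\big((R^kx^+-\lambda^{k'-k}R^{k'}x^+,0)+O(\delta)\big).
\]
For small $\delta$ this contradicts \eqref{eq:ker} and condition G. So $k=k'$.

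Let $\Delta p_-=(\Delta x_-,*)$ and $\Delta y_-$ be the differences at the start of these passages. Since $|\Delta q|\leq C|\Delta\tilde p|$, formula \eqref{eq:T0} gives
\[
\Delta\tilde p=\lambda^k\big((R^k\Delta x_-,0)+O(\delta)|\Delta p_-|\big),\qquad |\Delta y_-|\leq C|\gamma|^{-k}|\Delta p_-| .
\]
By \eqref{eq:ker}, $|\ell R^k\Delta x_-|\leq C\delta|\Delta p_-|$. Hence the previous pair is steep too, even with $\delta/2$ and $2c_*$ in place of $\delta$ and $c_*$. Moreover, $|\Delta p|\leq C\lambda^k|\Delta p_-|\leq|\Delta p_-|/2$. Repeating the argument, we get unbounded differences in $\Pi^+$, which is absurd.
\end{proof}

The same computation applies to tangent vectors. It shows that the cone \eqref{eq:steep} is mapped strictly inside itself by the inverse of the first-return map, and that its vectors are expanded by this inverse.

Let $\Lambda\subset U$ be a basic set of index larger than $d^u$. It does not contain $L$, so each of its orbits returns to $\Pi^+$ infinitely many times. The cone contains a subspace of dimension $d^s-1$. Pulling this subspace back from the far future and passing to a limit, we find at every point of $\Lambda\cap\Pi^+$ a subspace of dimension $d^s-1$ whose forward iterates stay strictly inside the cone and are contracted. The stable bundle of $\Lambda$ has dimension at most $d^s-1$, so it coincides with these subspaces.

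An orbit of $W^s(\Lambda)\setminus\Lambda$ eventually lies in an arbitrarily small local stable manifold of a point of $\Lambda\cap\Pi^+$, and then forms a steep pair with that point. By Lemma~\ref{lem:steep}, the orbit is not contained in $U$. Finally, if $d^s+d^u=3$, then $d^u=1$, and any heterodimensional dynamics must involve a set of index $2$. This proves Theorem~\ref{thm:locked}. \qed

\end{document}
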